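# Isomorphisms of Chevalley groups via logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Klyachko's theorem that adjoint Chevalley groups of rank at least 2, their elementary subgroups, and the corresponding Lie rings have the same isomorphisms over torsion-free rings in which a suitable integer is invertible. The Lie ring isomorphism is read off from the logarithms of the images of root elements. No structure theory of Chevalley groups over rings is assumed.

## 0. Introduction

Fix a reduced irreducible root system $\Phi$ of rank $\ge2$. A ring $R$ (coefficient rings are always associative, commutative, and unital) gives rise to the Chevalley algebra $L(\Phi,R)$ and to two groups of its automorphisms, the adjoint Chevalley group $G(\Phi,R)$ and the elementary group $E(\Phi,R)$ (see Section 2). Following [Zal83] and [Kly10], we call an isomorphism between such groups *standard* if it is *induced* by an isomorphism $f$ of Lie rings, i.e., has the form $g\mapsto fgf^{-1}$.

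Given a positive integer $m$, we call a ring *admissible* if it contains $\frac1m$ and its additive group is torsion-free. We give a new proof of the following two theorems of A. A. Klyachko [Kly10].

**Automorphism theorem.** *There is an integer $m=m(\Phi)$ such that, for every admissible ring $R$,*
$$\operatorname{Aut}_{\mathbb Z}L(\Phi,R)\cong\operatorname{Aut}_{\mathbb Z}R\ltimes\operatorname{Aut}_RL(\Phi,R),$$
*and the action by conjugation maps $\operatorname{Aut}_{\mathbb Z}L(\Phi,R)$ isomorphically onto $\operatorname{Aut}G(\Phi,R)$ and onto $\operatorname{Aut}E(\Phi,R)$. In particular, both groups have only standard automorphisms.*

**Isomorphism theorem.** *There is an integer $m=m(\Phi)$ such that the following holds for all admissible rings $R$ and $R'$.*

(a) *For every Lie ring isomorphism $f\colon L(\Phi,R)\to L(\Phi,R')$, there is a unique ring isomorphism $\sigma\colon R\to R'$ such that $f(rX)=\sigma(r)f(X)$ for all $r$ and $X$.*

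(b) *Every such $f$ induces isomorphisms $G(\Phi,R)\to G(\Phi,R')$ and $E(\Phi,R)\to E(\Phi,R')$.*

(c) *Every group isomorphism $G(\Phi,R)\to G(\Phi,R')$ or $E(\Phi,R)\to E(\Phi,R')$ is induced by exactly one $f$.*

*Consequently, an isomorphism of the Chevalley groups restricts to an isomorphism of the elementary groups, and an isomorphism of the elementary groups has exactly one extension to an isomorphism of the Chevalley groups.*

The case of integral domains containing $\mathbb Q$ is due to Yu Chen [Che96]. The proof in [Kly10] extends an automorphism to the groups over $R[t]$, $R[t,t']$, and so on. It then studies retractions to show that the extension preserves congruence subgroups, and finally differentiates. It relies on the classification of subgroups normalised by $E(\Phi,R)$ and on the theorem that $E(\Phi,R)$ is characteristic in $G(\Phi,R)$ [Vas86]. Later work covers more rings [Bun12] and more groups [Gvo25], [BMa26] than we do. It uses the normal structure to reduce to isomorphisms over fields, and then lifts these by local computations or by smoothness arguments.

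We use none of these tools. For a group isomorphism $\varphi$, we define $f$ on root vectors by
$$\operatorname{ad}f(re_\alpha)=\log\varphi(x_\alpha(r)).$$
The commutator formula shows that any ambiguity in extending $f$ to the whole Lie ring is central, and the centre is zero. The same argument handles automorphisms and isomorphisms, both kinds of groups, and all root systems. That $E(\Phi,R)$ is characteristic comes out as a consequence.

Several ingredients are borrowed. The passage from linear groups to Lie rings goes back to V. M. Levchuk [Lev83] and E. I. Zelmanov [Zel85]. From [Kly10] we take the idea of deducing unipotence from the conjugacy of an element to its power, the use of polynomial dependence on integer exponents, and the proof of semilinearity. Recovering a representation from unipotent images of root elements and their relations is the method of R. Steinberg [Ste85] for $\mathrm{SL}_n(\mathbb Z)$; see also [Rap11]. The centrality argument is familiar from the theory of central extensions [Ste68], [Kas84]. Finally, part (b) needs the known normality of the elementary group [Tad86], [Vas86]. To keep the paper self-contained, we reprove it in Section 4 by the usual localisation argument, applied to the generic element as in [Stp16].

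Throughout, $n=\dim L(\Phi,\mathbb C)$, the integer $m$ is a multiple of $(4^n)!$, and the rings $R$ and $R'$ are admissible. We enlarge $m$ twice, in Lemma 2 and in Proposition 3, by factors depending only on $\Phi$.

## 1. Logarithms and unipotence

The truncated series $\exp$ and $\log$ are polynomials over $\mathbb Z[\frac1m]$. They give mutually inverse bijections between the matrices $A\in M_n(R)$ with $A^n=0$ and the matrices $u\in M_n(R)$ with $(u-1)^n=0$. Their usual properties hold because $R\subseteq R\otimes\mathbb Q$. An additive map $\theta\colon R^n\to R'^{\,n}$ is automatically $\mathbb Z[\frac1m]$-linear. Hence, if $A^n=0$ and $A'^{\,n}=0$, then
$$\theta A=A'\theta\iff\theta\exp A=(\exp A')\,\theta.\tag{1}$$
We also use the fact that a polynomial with coefficients in a torsion-free abelian group is determined by its values at integer points.

**Lemma 1.** *If $v$ is conjugate to $v^4$ in $\mathrm{GL}_n(R)$, then $(v^m-1)^n=0$.*

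**Proof.** Let $\mathfrak p$ be a prime ideal of $R$, and consider the eigenvalues of $v$ in an algebraically closed field containing $R/\mathfrak p$. The map $\lambda\mapsto\lambda^4$ permutes them. So each of them satisfies $\lambda^{4^j-1}=1$ for some $j$ with $1\le j\le n$, whence $\lambda^m=1$. Thus, for $u=v^m$, the entries of $(u-1)^n$ lie in every prime ideal. They are therefore nilpotent, and so is the matrix $u-1$.

It follows that $D=\log u$ is a well-defined nilpotent matrix over $R\otimes\mathbb Q$. It is conjugate to $\log u^4=4D$. Hence its characteristic polynomial $T^n+c_1T^{n-1}+\dots+c_n$ satisfies $c_j=4^jc_j$, i.e., all $c_j$ vanish. By the Cayley–Hamilton theorem, $D^n=0$, and so $(u-1)^n=(\exp D-1)^n=0$. ∎

## 2. Chevalley algebras and groups

Let $L(\Phi,\mathbb Z)$ be the span of a Chevalley basis of the simple complex Lie algebra of type $\Phi$. This basis consists of root vectors $e_\alpha$, $\alpha\in\Phi$, and the elements $[e_\alpha,e_{-\alpha}]$ for simple $\alpha$. If $\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$, where $N_{\alpha\beta}\in\{\pm1,\pm2,\pm3\}$. Put $L(\Phi,R)=L(\Phi,\mathbb Z)\otimes R$. The group $E(\Phi,R)$ is generated by the *root elements* $x_\alpha(r)=\exp\operatorname{ad}(re_\alpha)$, $r\in R$.

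Let $\mathbf N\subseteq\mathrm{GL}_n$ be the algebraic $\mathbb Q$-group of automorphisms of $L(\Phi,\mathbb Q)$, and let $\mathbf G$ be its identity component. The group $G(\Phi,R)$ consists of the matrices over $R$ satisfying the integer equations of $\mathbf G$. As $R$ is torsion-free, this means that
$$G(\Phi,R)=\mathbf G(R\otimes\mathbb Q)\cap\mathrm{GL}_n(R).$$
We write $L,E,G$ for the objects over $R$, and $L',E',G'$ for those over $R'$.

We need three standard relations [Ste68, §3]:
$$x_\alpha(r)x_\alpha(s)=x_\alpha(r+s),\tag{2}$$
$$x_\alpha(r)x_\beta(s)x_\alpha(-r)x_\beta(-s)=\prod_{i,j\ge1,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}(c_{ij}r^is^j)\qquad(\alpha+\beta\ne0),\tag{3}$$
$$h_\alpha(2)\,x_\alpha(r)\,h_\alpha(2)^{-1}=x_\alpha(4r).\tag{4}$$
Here the $c_{ij}$ are integers independent of $r$ and $s$, $c_{11}=N_{\alpha\beta}$, and $h_\alpha(2)\in E$.

The assumption on the rank enters through one fact:
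$$\text{each root }\beta\text{ is a sum of two roots, both different from }\pm\beta.\tag{$*$}$$
Indeed, by irreducibility, some root $\gamma\ne\pm\beta$ makes an acute angle with $\beta$, and then $\beta-\gamma$ is a root. Note that the elements $re_\alpha$ generate $L$ as a Lie ring, and that $L=[L,L]$ by $(*)$.

**Lemma 2.** *For a suitable $m$,*

(i) *the centre of $L$ is zero, and every $R$-linear derivation of $L$ is inner;*

(ii) *the centraliser of $\{e_\alpha;\ \alpha>0\}$ in $L$ is $Re_\mu$, where $\mu$ is the highest root;*

(iii) *the $R$-linear maps $L\to L$ commuting with $\operatorname{ad}L$ are the scalars.*

**Proof.** Each assertion describes the solutions of a linear system. It says that a certain complex $0\to R^a\to R^b\to R^c$, given by integer matrices independent of $R$, is exact. Over $\mathbb C$ all three assertions are classical, so over $\mathbb Z$ the homology groups at the first two terms are finite. Let $m$ be divisible by their orders. Tensoring with $R$ then kills these groups, and it commutes with homology because a torsion-free ring is flat over $\mathbb Z$. ∎

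We call a Lie ring homomorphism $\theta\colon L\to L'$ *dense* if the centraliser of $\theta(L)$ in $L'$ is zero. Isomorphisms are dense by Lemma 2 (i).

**Lemma 3.** *Let $\theta\colon L\to L'$ be a dense homomorphism, and let $X\in L$ and $X'\in L'$ satisfy $(\operatorname{ad}X)^n=0$ and $(\operatorname{ad}X')^n=0$. Then*
$$\theta\exp\operatorname{ad}X=(\exp\operatorname{ad}X')\,\theta\iff\theta(X)=X'.$$

**Proof.** By (1), the equality on the left means that $\theta([X,Y])=[X',\theta(Y)]$ for all $Y\in L$. This says that $\theta(X)-X'$ centralises $\theta(L)$. ∎

In particular, an automorphism of $L$ commuting with $E$ fixes all the $re_\alpha$. Thus *the centraliser of $E$ in $\operatorname{Aut}_{\mathbb Z}L$ is trivial.*

## 3. Differentials

**Proposition 1.** *Let $\rho\colon E\to\operatorname{Aut}_{R'}L'$ be a group homomorphism such that $\rho(E)$ fixes no nonzero element of $L'$. Then there is exactly one dense homomorphism $f\colon L\to L'$ such that $fu=\rho(u)f$ for all $u\in E$. Moreover, $(\operatorname{ad}f(re_\alpha))^n=0$ and*
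$$\rho(x_\alpha(r))=\exp\operatorname{ad}f(re_\alpha)\qquad\text{for all }\alpha\in\Phi,\ r\in R.\tag{5}$$

**Proof.** We construct the graph of $f$ inside the Lie ring $L\oplus L'$.

**Logarithms.** By (2) and (4), the matrix $v=\rho(x_\alpha(r/m))$ is conjugate to $v^4$. By Lemma 1, the matrix $u=\rho(x_\alpha(r))=v^m$ equals $\exp D$ for some $D\in M_n(R')$ with $D^n=0$. Since $u^k=\exp kD$, both sides of $u^k[X,Y]=[u^kX,u^kY]$ are polynomials in $k\in\mathbb Z$. Their linear terms show that $D$ is a derivation. So Lemma 2 (i) gives a unique $y_\alpha(r)\in L'$ such that
$$\log\rho(x_\alpha(r))=\operatorname{ad}y_\alpha(r).$$
By (2), the map $y_\alpha$ is additive. Hence
$$\Gamma_\alpha=\{(re_\alpha,\,y_\alpha(r));\ r\in R\}$$
is an additive subgroup of $L\oplus L'$. The projection $p\colon L\oplus L'\to L$ is injective on it.

**Brackets.** Let $\alpha+\beta\ne0$, and put $A=\operatorname{ad}y_\alpha(r)$ and $B=\operatorname{ad}y_\beta(s)$. Replace $r,s$ in (3) by $kr,ls$, where $k,l\in\mathbb Z$, and apply $\rho$:
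$$e^{kA}e^{lB}e^{-kA}e^{-lB}=\prod_{i,j}\exp\bigl(k^il^j\operatorname{ad}y_{i\alpha+j\beta}(c_{ij}r^is^j)\bigr).$$
Both sides are polynomials in $k$ and $l$, and the coefficient of $kl$ on the left is $AB-BA$. Therefore $[y_\alpha(r),y_\beta(s)]$ equals $y_{\alpha+\beta}(N_{\alpha\beta}rs)$ if $\alpha+\beta\in\Phi$, and zero otherwise. Since $N_{\alpha\beta}$ is invertible, we obtain
$$[\Gamma_\alpha,\Gamma_\beta]=\Gamma_{\alpha+\beta}\ \text{ if }\alpha+\beta\in\Phi,\qquad[\Gamma_\alpha,\Gamma_\beta]=0\ \text{ if }\alpha+\beta\notin\Phi\cup\{0\}.\tag{6}$$
(The bracket of two subgroups means the additive span of the brackets of their elements.)

Put $\Gamma_0=\sum_{\alpha\in\Phi}[\Gamma_\alpha,\Gamma_{-\alpha}]$. We claim that
$$[\Gamma_0,\Gamma_\beta]\subseteq\Gamma_\beta\qquad\text{for all }\beta\in\Phi.\tag{7}$$
Take $Z\in[\Gamma_\alpha,\Gamma_{-\alpha}]$. If $\beta\ne\pm\alpha$, then the Jacobi identity and (6) give
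$$[Z,\Gamma_\beta]\subseteq[\Gamma_\alpha,[\Gamma_{-\alpha},\Gamma_\beta]]+[\Gamma_{-\alpha},[\Gamma_\alpha,\Gamma_\beta]]\subseteq\Gamma_\beta.$$
If $\beta=\pm\alpha$, then $(*)$ and (6) give $\Gamma_\beta=[\Gamma_\gamma,\Gamma_\delta]$ with $\gamma,\delta\ne\pm\alpha$. The derivation $\operatorname{ad}Z$ preserves $\Gamma_\gamma$ and $\Gamma_\delta$, so it preserves $\Gamma_\beta$. This proves (7).

**The graph.** Put $\Gamma=\Gamma_0+\sum_{\alpha\in\Phi}\Gamma_\alpha$. By (6) and (7), $\Gamma$ is normalised by all the $\Gamma_\alpha$, $\alpha\in\Phi$, and hence by $\Gamma_0$. So $\Gamma$ is a Lie subring, and $p(\Gamma)=L$ because the $re_\alpha$ generate $L$.

Suppose that $Z=Z_0+\sum Z_\alpha\in\Gamma$ and $p(Z)=0$. The root decomposition of $L$ gives $p(Z_\alpha)=0$ for each $\alpha\in\Phi$. Hence $Z_\alpha=0$ and $Z\in\Gamma_0$. Now (7) yields
$$[Z,\Gamma_\beta]\subseteq\Gamma_\beta\cap\ker p=0\qquad\text{for all }\beta\in\Phi.$$
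Thus $Z=(0,Y)$, where $Y$ commutes with all the $y_\beta(r)$. Then $\rho(E)$ fixes $Y$, so $Y=0$.

Therefore $\Gamma$ is the graph of a Lie ring homomorphism $f\colon L\to L'$. It satisfies $f(re_\alpha)=y_\alpha(r)$, which gives (5). It is dense, because an element centralising $f(L)$ is fixed by $\rho(E)$. Finally, by Lemma 3, a dense homomorphism $\theta$ satisfies $\theta u=\rho(u)\theta$ for all root elements $u$, and hence for all $u\in E$, if and only if $\theta(re_\alpha)=y_\alpha(r)$ for all $\alpha$ and $r$, i.e., if and only if $\theta=f$. ∎

**Proposition 2.** *Let $H\subseteq\operatorname{Aut}_RL$ and $H'\subseteq\operatorname{Aut}_{R'}L'$ be groups containing $E$ and $E'$, respectively, as normal subgroups. Then every isomorphism $\varphi\colon H\to H'$ is induced by exactly one Lie ring isomorphism $L\to L'$.*

**Proof.** Let $C\subseteq L'$ be the submodule of elements fixed by $\varphi(E)$. Since $\varphi(E)$ is normal in $H'$, this submodule is invariant under the $x_\alpha(1)$, and hence under their logarithms $\operatorname{ad}e_\alpha$. Suppose that $C\ne0$. Every sufficiently long product of operators $\operatorname{ad}e_\alpha$ with $\alpha>0$ vanishes, so some nonzero element of $C$ is killed by all these operators. By Lemma 2 (ii), it has the form $re_\mu$. Then $x_\mu(r)$ is a nontrivial element of $H'$ commuting with $\varphi(E)$. This is impossible, because the centraliser of $E$ in $H$ is trivial.

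So $C=0$, and Proposition 1 gives a dense homomorphism $f\colon L\to L'$ with $fu=\varphi(u)f$ for $u\in E$. For $g\in H$, the homomorphism $\theta=\varphi(g)^{-1}fg$ is also dense, and
$$\theta u=\varphi(g)^{-1}f\,(gug^{-1})\,g=\varphi(g)^{-1}\varphi(gug^{-1})\,fg=\varphi(u)\theta\qquad\text{for }u\in E.$$
By uniqueness, $\theta=f$. Thus $fg=\varphi(g)f$ for all $g\in H$.

In the same way, there is a dense homomorphism $\bar f\colon L'\to L$ with $\bar fg'=\varphi^{-1}(g')\bar f$ for all $g'\in H'$. Taking $g'=\varphi(x_\alpha(r))$ and using (5), we get
$$\bar f\exp\operatorname{ad}f(re_\alpha)=\bigl(\exp\operatorname{ad}(re_\alpha)\bigr)\bar f.$$
By Lemma 3, $\bar f(f(re_\alpha))=re_\alpha$. Hence $\bar ff=\mathrm{id}$, and $f\bar f=\mathrm{id}$ by symmetry. So $f$ is an isomorphism inducing $\varphi$. It is unique by Proposition 1. ∎

Taking $H=E$ and $H'=E'$, we already see that all isomorphisms of elementary groups are standard.

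## 4. Normality

The following fact is known (see the Introduction), and its proof is independent of Section 3.

**Proposition 3.** *For a suitable $m$, the groups $G$ and $E$ are normal in $\operatorname{Aut}_RL$.*

We use the classical description of automorphisms of split simple Lie algebras in characteristic zero [Bou75, Ch. VIII, §5]:

- $\mathbf N$ is a finite disjoint union of cosets $\delta\mathbf G$, where each $\delta$ permutes the vectors $\pm e_\alpha$;
- for a field $K\supseteq\mathbb Q$, the group $\mathbf G(K)$ is generated by root elements and by diagonal automorphisms, which multiply each $e_\alpha$ by a scalar;
- for $K=\mathbb C$, root elements suffice.

Let $A=\mathbb Q[\mathbf G]$ be the coordinate ring of $\mathbf G$. It is a domain; let $K$ be its field of fractions, and put $B=A[t]$. For a nonzero $a\in A$, let $E_a\subseteq E(\Phi,B)$ be the group generated by all the $x_\beta(aB)$, $\beta\in\Phi$.

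**Lemma 4.** *For any $w\in\mathbf G(K)$ and any nonzero $a\in A$, there is a nonzero $b\in A$ such that $wE_bw^{-1}\subseteq E_a$.*

**Proof.** The elements $w$ with this property for all $a$ are closed under multiplication. So we may assume that $w$ is diagonal or $w=x_\gamma(c)$. Leave aside the case $w=x_\gamma(c)$, $\beta=-\gamma$. In all other cases, directly or by (3), $wx_\beta(v)w^{-1}$ is a product of elements $x_{\beta'}(c'v^j)$, where $j\ge1$ and the coefficients $c'\in K$ do not depend on $v$. If $b$ is $a$ times a common denominator of all these coefficients, then $wx_\beta(bB)w^{-1}\subseteq E_a$.

In the remaining case, write $\beta=\beta_1+\beta_2$ by $(*)$. For $v\in B$, formula (3) for $x_{\beta_1}(b)$ and $x_{\beta_2}(bv/N_{\beta_1\beta_2})$ expresses $x_\beta(b^2v)$ as a product of elements of the groups $x_{\beta'}(bB)$ with $\beta'\ne\beta$. Thus $b^2$ works for all roots. ∎

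**Proof of Proposition 3.** The group $G$ is normal because $\mathbf G$ is normal in $\mathbf N$. To treat $E$, fix $\alpha\in\Phi$ and let $g\in\mathbf G(A)$ be the generic element, i.e., the matrix of coordinate functions. The set
$$I=\{a\in A;\ g\,x_\alpha(aB)\,g^{-1}\subseteq E(\Phi,B)\}$$
is an ideal by (2), and $I\ne0$ by Lemma 4.

Left translation by $u\in E(\Phi,\mathbb Q)$ defines an automorphism of $A$, and of $B$, that sends $g$ to $ug$. It preserves $I$ because $u\in E(\Phi,B)$. So the zero set of $I$ is a proper closed subset of $\mathbf G(\mathbb C)$ invariant under $E(\Phi,\mathbb Q)$. This group is Zariski dense, since its closure contains all complex root elements. Hence the zero set is empty, $I=A$, and
$$g\,x_\alpha(t)\,g^{-1}\in E(\Phi,A[t]).$$

The ring $\mathbb Q[\mathbf N]$ is a product of copies of $A$, one for each $\delta$, and the generic element $z$ of $\mathbf N$ has components $\delta g$. Each $\delta$ normalises $E(\Phi,A[t])$, and $E(\Phi,-)$ preserves finite direct products. Therefore
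$$z\,x_\alpha(t)\,z^{-1}=\prod_ix_{\beta_i}(p_i),$$
where the $p_i$ are polynomials with rational coefficients in $t$ and the entries of $z$ and $z^{-1}$. Fix one such identity for each $\alpha$, and let $m$ be divisible by all the denominators that occur. Now substitute any $F\in\operatorname{Aut}_RL\subseteq\mathbf N(R\otimes\mathbb Q)$ for $z$ and any $r\in R$ for $t$. The $p_i$ take values in $R$, so $Fx_\alpha(r)F^{-1}\in E$. ∎

## 5. Proof of the main theorems

**The isomorphism theorem.** (a) For $r\in R$, the additive map $c\colon Y\mapsto f(rf^{-1}(Y))$ commutes with $\operatorname{ad}L'$. It is $R'$-linear, because $L'=[L',L']$ and
$$c(s[X,Y])=c([sX,Y])=[sX,c(Y)]=s\,c([X,Y])\qquad\text{for }s\in R'.$$
By Lemma 2 (iii), $c$ is multiplication by a unique scalar $\sigma(r)\in R'$. The map $\sigma$ is a ring homomorphism, and the same construction for $f^{-1}$ gives its inverse.

(b) Let $\sigma_*\colon L\to L'$ apply $\sigma$ to the coordinates in the Chevalley basis. By (a), $f=F\sigma_*$ with $F\in\operatorname{Aut}_{R'}L'$. Conjugation by $\sigma_*$ applies $\sigma$ to matrix entries, so it maps $G$ onto $G'$ and $E$ onto $E'$. Conjugation by $F$ preserves $G'$ and $E'$ by Proposition 3.

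(c) Apply Proposition 2 to the pair $E,E'$ and, using Proposition 3, to the pair $G,G'$.

The assertions on restriction and extension follow from (b) and (c). ∎

**The automorphism theorem.** Take $R'=R$. By (b) and (c), the action by conjugation gives bijective homomorphisms from $\operatorname{Aut}_{\mathbb Z}L$ to $\operatorname{Aut}G$ and to $\operatorname{Aut}E$. By (a), the map $f\mapsto\sigma$ is a homomorphism $\operatorname{Aut}_{\mathbb Z}L\to\operatorname{Aut}_{\mathbb Z}R$ with kernel $\operatorname{Aut}_RL$. It is split by $\sigma\mapsto\sigma_*$, which gives the semidirect product. ∎

## References

[BMa26] Bunina E. I., Makadiya D. H. Automorphisms of twisted Chevalley groups over commutative rings // arXiv:2610.30314 (2026).

[Bou75] Bourbaki N. Groupes et algèbres de Lie. Chapitres 7 et 8. Paris: Hermann. 1975.

[Bun12] Bunina E. I. Automorphisms of Chevalley groups of different types over commutative rings // J. Algebra. 2012. V.355. P.154–170.

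[Che96] Chen Yu. Isomorphisms of adjoint Chevalley groups over integral domains // Trans. Amer. Math. Soc. 1996. V.348. P.521–541.

[Gvo25] Gvozdevsky P. Abstract isomorphisms of isotropic root graded groups over rings // arXiv:2505.04749 (2025).

[Kas84] Kassel C. Kähler differentials and coverings of complex simple Lie algebras extended over a commutative algebra // J. Pure Appl. Algebra. 1984. V.34. P.265–275.

[Kly10] Klyachko A. A. Automorphisms and isomorphisms of Chevalley groups and algebras // J. Algebra. 2010. V.324. P.2608–2619. See also arXiv:0708.2256 (2007).

[Lev83] Levchuk V. M. Connections between a unitriangular group and certain rings. Chap. 2: Groups of automorphisms // Siberian Math. J. 1983. V.24. P.543–557.

[Rap11] Rapinchuk I. A. On linear representations of Chevalley groups over commutative rings // Proc. London Math. Soc. 2011. V.102. P.951–983.

[Ste68] Steinberg R. Lectures on Chevalley groups. New Haven: Yale University. 1968.

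[Ste85] Steinberg R. Some consequences of the elementary relations in $\mathrm{SL}_n$ // Contemp. Math. 1985. V.45. P.335–350.

[Stp16] Stepanov A. Structure of Chevalley groups over rings via universal localization // J. Algebra. 2016. V.450. P.522–548.

[Tad86] Taddei G. Normalité des groupes élémentaires dans les groupes de Chevalley sur un anneau // Contemp. Math. 1986. V.55, Part II. P.693–710.

[Vas86] Vaserstein L. N. On normal subgroups of Chevalley groups over commutative rings // Tôhoku Math. J. 1986. V.38. P.219–230.

[Zal83] Zalesskii A. E. Linear groups // Itogi nauki i tekhn. Algebra. Topologiya. Geometriya. 1983. V.21. P.135–182.

[Zel85] Zelmanov E. I. Isomorphisms of linear groups over an associative ring // Sibirsk. Matem. Zh. 1985. V.26. no.4. P.49–67.
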